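\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Bool}{\mathbb{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ai}{\alpha_I}
\newcommand{\ac}{\alpha_{\circ}}

\title{Boolean TQFTs from regular languages: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The paper gives a short, self-contained proof of a theorem of Im and Khovanov: a regular language extends to a Boolean one-dimensional TQFT through the universal construction exactly when the state space of a point is a distributive lattice, and the circular language of the extension is then unique. An induction on quotients of the language produces a rule for cutting a strand. Applying this rule at all points where two cobordisms are glued gives a formula for the inverse of the tensor product map. No structure theory, duality or flatness of semilattices is needed.
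\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Universal construction and the tensor product axiom}
The \emph{universal construction}~\cite{BHMV} turns a multiplicative invariant $\alpha$ of closed manifolds into state spaces $A(N)$. Disjoint union gives maps
\[
A(N)\otimes A(N')\lra A(N\sqcup N'),
\]
and the theory is a TQFT~\cite{A} when these maps are invertible. Over a field they are injective, so only surjectivity is in question. Over the Boolean semiring $\Bool=\{0,1\}$, where $1+1=1$, tensor products need not preserve injections, and both halves need an argument.

Im and Khovanov~\cite{IK1} apply the construction to one-manifolds that carry letters of an alphabet. Intervals are evaluated by a regular language $L$ and circles by a rotation-invariant language $L_\circ$. Their main theorem~\cite[Section~4.4]{IK1} says that if the state space $A(-)$ of a point is a projective $\Bool$-semimodule, or equivalently a distributive lattice, then a unique $L_\circ$ makes the theory a TQFT. They also show that this condition on $A(-)$ is necessary.

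\subsection{Earlier work}
The work closest to this paper is the following.
\begin{itemize}
\item The proof in~\cite{IK1} obtains a \emph{decomposition of the identity} from the duality of finite semimodules and the coevaluation map of a projective semimodule. It quotes~\cite{HMS} for the equivalence of projectivity and distributivity. Surjectivity of the tensor product maps is shown by cutting arcs. Injectivity is deduced separately, from the Gr\"atzer--Wehrung theorem on flat semilattices~\cite{GW} and an auxiliary reduced tensor product. We take from~\cite{IK1} the setting, the notion of a decomposition of the identity, and the idea of using it to cut strands and evaluate circles.
\item Gustafson, Im, Kaldawy, Khovanov and Lihn~\cite{GIKKL} build a TQFT from any finite projective semimodule with a vector, a covector and operators for the letters. To reach the theorem that way, one must also identify their functor with the state spaces of the universal construction. Theories over a field are treated in~\cite{IK2}.
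\item Proposition~\ref{prop_words} below is classical in substance, and we claim only a convenient direct proof. It is closely related to Zaretskii's description of regular binary relations~\cite{Z,Sch}, applied to the relation $xy\in L$. Our marking words follow the idea of characteristic words from the theory of biRFSA languages~\cite{LLRT,LRT}. These are exactly the languages with a distributive lattice of quotients~\cite[Example~5.7]{MMU}.
\item Formula~\eqref{eq_expand} below is a dual basis expansion. It is a one-dimensional relative of neck cutting for surfaces and foams, as in~\cite{Kh}.
\end{itemize}
None of these results is used in the proofs.

\subsection{Summary}
Section~\ref{sec_theories} contains the definitions. The proof occupies Section~\ref{sec_proof}, and Theorem~\ref{thm_main} there collects the conclusions: existence, uniqueness and necessity, along with the factorization of all state spaces and hom spaces. Section~\ref{sec_examples} has three examples.

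Two changes shorten the argument. First, the decomposition of the identity is found directly among words, by induction on the left quotients of $L$. This replaces duality, coevaluation maps and the structure theory of distributive lattices. Second, we cut a closed manifold at the points where its two halves were glued. Every state is then expanded in products of half-intervals, \emph{with coefficients that are values of the pairing}. Such coefficients depend only on the state, so the expansion defines a map to the tensor product, and this map is the required inverse. Injectivity and surjectivity come from one formula, and flatness and the reduced tensor product drop out.

\section{One-dimensional theories and their state spaces}\label{sec_theories}

\subsection{Diagrams and evaluations}\label{subsec_diagrams}
A $\Bool$-semimodule is a commutative monoid with $a+a=a$. Homomorphisms preserve sums and $0$, and $\otimes$ is the usual tensor product over $\Bool$. We view $\Bool^m$ as the set of subsets of $\{1,\dots,m\}$. A finite semimodule is \emph{projective} if it is a retract of some $\Bool^m$.

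Fix a finite alphabet $\Sigma$, and let $\eps=(\eps_1,\dots,\eps_n)$ be a sequence of signs. A \emph{diagram with boundary $\eps$} is a compact oriented one-manifold with finitely many interior points (\emph{defects}) labelled by letters, and with $n$ of its endpoints matched to the entries of $\eps$. These endpoints are \emph{outer} and the others are \emph{floating}. Diagrams are taken up to diffeomorphisms preserving all the data. Letters are read along the orientation, and a strand starts at an outer endpoint of sign $+$ and stops at one of sign $-$. Write $\langle x|$ and $|x\rangle$ for the half-intervals that carry a word $x$ and have boundary $-$ and $+$, respectively.

A diagram without outer endpoints is \emph{closed}; it is a union of intervals and circles. Let $L\subset\Sigma^*$ be a language and $L_\circ\subset \Sigma^*$ a \emph{circular} language, meaning that $xy\in L_\circ\Leftrightarrow yx\in L_\circ$. Let $\ai,\ac:\Sigma^*\lra\Bool$ be their characteristic functions. The \emph{evaluation} $\alpha=(L,L_\circ)$ sends an interval carrying $w$ to $\ai(w)$, a circle carrying $w$ to $\ac(w)$, and a closed diagram to the product of the values of its components.

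Put $\eps^*=(-\eps_n,\dots,-\eps_1)$. Diagrams $D$ and $E$ with boundaries $\eps$ and $\eps^*$ glue to a closed diagram $D\cup E$. Set
\[
(D,E)\ :=\ \alpha(D\cup E),
\]
and extend additively. The \emph{state space} $A(\eps)$ consists of finite formal sums of diagrams with boundary $\eps$, two sums being equal when their pairings with every $E$ agree. Closed components of a diagram act as scalars, and $A(\varnothing)=\Bool$.

The category $\CCC$ has sign sequences as objects and diagrams with boundary $\eps^*\eps'$ as morphisms $\eps\to\eps'$, composed by gluing. In the category $\CCC_\alpha$ a morphism is a finite sum of these, and two morphisms are equal when all their closures have equal evaluations. In other words,
\begin{equation}\label{eq_hom}
\Hom_{\CCC_\alpha}(\eps,\eps')\ =\ A(\eps^*\eps').
\end{equation}

If $D$ is a piece of a closed diagram, the rest of that diagram can serve as $E$. Hence gluing and disjoint union are well defined on state spaces. Gluing makes $A$ a functor from $\CCC$ to $\Bool$-semimodules, and disjoint union gives homomorphisms
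\[
t_{\eps,\eps'}:A(\eps)\otimes A(\eps')\lra A(\eps\eps'),\qquad
t_\eps:A(\eps_1)\otimes\dots\otimes A(\eps_n)\lra A(\eps).
\]
The maps $t_{\eps,\eps'}$ are natural, associative, unital and symmetric, since disjoint union of diagrams is. We say that $\alpha$ \emph{is a TQFT} if they are all isomorphisms, so that $A$ is a symmetric monoidal functor.

\subsection{State space \texorpdfstring{$A(-)$}{A(-)} and quotients}
A \emph{quotient} of $L$ is a set $x^{-1}L=\{y: xy\in L\}$. From now on $L$ is \emph{regular}, that is, it has finitely many quotients.

The pairing of $\sum_k\langle x_k|$ with $|y\rangle$ is $1$ exactly when $y\in\bigcup_k x_k^{-1}L$. Thus $A(-)$ is the set of all unions of quotients, the empty union included, with $\cup$ as addition. It does not depend on $L_\circ$. It is a finite lattice, in which the meet $K\wedge K'$ is the union of the quotients contained in $K\cap K'$.

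\section{Decomposition of the identity and the TQFT}\label{sec_proof}

\subsection{Marking words}
A \emph{decomposition of the identity} for $L$ is a list of pairs of words $(u_1,v_1),\dots,(u_m,v_m)$, with $m\ge0$, such that
\begin{equation}\label{eq_dec}
\ai(xy)\ =\ \sum_{i=1}^m\ai(xu_i)\,\ai(v_iy)\qquad\text{for all }x,y\in\Sigma^*.
\end{equation}
In terms of quotients, this says that
\begin{equation}\label{eq_dec_sets}
x^{-1}L\ =\ \bigcup_{i\,:\,u_i\in x^{-1}L}v_i^{-1}L\qquad\text{for all }x\in\Sigma^*.
\end{equation}

\begin{prop}\label{prop_words}
The following are equivalent: (1) $A(-)$ is projective; (2) the lattice $A(-)$ is distributive; (3) $L$ has a decomposition of the identity.
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2). Take $\iota:A(-)\lra\Bool^m$ and $p:\Bool^m\lra A(-)$ with $p\iota=\id$. Given $K,K_1,K_2\in A(-)$, put $N=K\wedge(K_1\cup K_2)$. Then $\iota N\subset\iota K_1\cup\iota K_2$, so
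\[
N\ =\ p(\iota N\cap\iota K_1)\cup p(\iota N\cap\iota K_2)\ \subset\ (K\wedge K_1)\cup(K\wedge K_2).
\]
The opposite inclusion holds in every lattice.

(2)$\Rightarrow$(3). Say that a word $u$ \emph{marks} a quotient $K$ if the quotients containing $u$ are exactly those containing $K$. We show, by induction with respect to inclusion, that every quotient $K$ is a union of marked quotients. This is clear if $K$ is marked. If it is not, each word of $K$ lies in a quotient that does not contain $K$. So $K\subset K_1\cup\dots\cup K_r$, where $K_1,\dots,K_r$ are the quotients not containing $K$. Distributivity gives $K=\bigcup_j(K\wedge K_j)$. Each $K\wedge K_j$ is a union of quotients strictly smaller than $K$, which completes the induction.

List the marked quotients as $v_1^{-1}L,\dots,v_m^{-1}L$, and let $u_i$ mark $v_i^{-1}L$. Then $x^{-1}L$ is the union of those $v_i^{-1}L$ that it contains, and it contains $v_i^{-1}L$ exactly when it contains $u_i$. This is~\eqref{eq_dec_sets}.

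(3)$\Rightarrow$(1). Put $\iota(K)=\{i:u_i\in K\}$ and $p(S)=\bigcup_{i\in S}v_i^{-1}L$. These are homomorphisms to and from $\Bool^m$, and $p\iota=\id$ by~\eqref{eq_dec_sets}.
\end{proof}

\subsection{Cutting at the gluing points}
Given a decomposition of the identity, define
\begin{equation}\label{eq_circle}
\ac(w)\ :=\ \sum_{i=1}^m\ai(v_i\,w\,u_i).
\end{equation}
If $(u'_j,v'_j)$ is also a decomposition, then two applications of~\eqref{eq_dec} give
\[
\sum_i\ai(v_i\,xy\,u_i)\ =\ \sum_{i,j}\ai(v_i\,x\,u'_j)\,\ai(v'_j\,y\,u_i)\ =\ \sum_j\ai(v'_j\,yx\,u'_j).
\]
Taking the two decompositions equal shows that~\eqref{eq_circle} defines a circular language. Taking $y$ empty shows that this language does not depend on the decomposition. It is regular, being a finite union of the regular languages $\{w:v_iwu_i\in L\}$. We call it the \emph{associated circular language} of $L$.

\begin{prop}\label{prop_inverse}
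If $L$ has a decomposition of the identity and $L_\circ$ is its associated circular language, then every $t_\eps$ is an isomorphism.
\end{prop}

\begin{proof}
Pick a point, not a defect, in the interior of a closed diagram $M$. Let $M_i$ be obtained by cutting there, writing $u_i$ at the end of the incoming strand and $v_i$ at the start of the outgoing one. Then
\begin{equation}\label{eq_cut}
\alpha(M)\ =\ \sum_{i=1}^m\alpha(M_i).
\end{equation}
Indeed, this is~\eqref{eq_dec} if the point lies on an interval and~\eqref{eq_circle} if it lies on a circle.

Put $h_i^+=|u_i\rangle$ and $h_i^-=\langle v_i|$. For $\ii=(i_1,\dots,i_n)\in\{1,\dots,m\}^n$ let
\[
h_{\ii}=h_{i_1}^{\eps_1}\sqcup\dots\sqcup h_{i_n}^{\eps_n},\qquad
h^*_{\ii}=h_{i_n}^{-\eps_n}\sqcup\dots\sqcup h_{i_1}^{-\eps_1}.
\]
Let $D$ and $E$ have boundaries $\eps$ and $\eps^*$, and apply~\eqref{eq_cut} in turn at the $n$ gluing points of $D\cup E$. The cut with index $i_k$ at the $k$-th point attaches $h_{i_k}^{-\eps_k}$ to $D$ and $h_{i_k}^{\eps_k}$ to $E$. After all $n$ cuts the two halves are disjoint, so
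\[
(D,E)\ =\ \sum_{\ii}(D,h^*_{\ii})\,(h_{\ii},E).
\]
Since $E$ is arbitrary, this means that
\begin{equation}\label{eq_expand}
a\ =\ \sum_{\ii}(a,h^*_{\ii})\,h_{\ii}\qquad\text{for all }a\in A(\eps).
\end{equation}

Define a homomorphism $s:A(\eps)\lra A(\eps_1)\otimes\dots\otimes A(\eps_n)$ by
\[
s(a)\ :=\ \sum_{\ii}(a,h^*_{\ii})\ h_{i_1}^{\eps_1}\otimes\dots\otimes h_{i_n}^{\eps_n}.
\]
It is well defined because its coefficients are pairings with $a$. Formula~\eqref{eq_expand} says that $t_\eps s=\id$. For the other composition, multiplicativity of $\alpha$ and the case $n=1$ of~\eqref{eq_expand} give
\[
s\,t_\eps(a_1\otimes\dots\otimes a_n)\ =\ \bigotimes_{k=1}^n\Bigl(\sum_{i=1}^m(a_k,h_i^{-\eps_k})\,h_i^{\eps_k}\Bigr)\ =\ a_1\otimes\dots\otimes a_n.\qedhere
\]
\end{proof}

\subsection{Necessity and uniqueness}

\begin{prop}\label{prop_converse}
Let $L_\circ$ be any circular language for which $t_{+,-}$ is surjective. Then $L$ has a decomposition of the identity, and $L_\circ$ is its associated circular language.
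\end{prop}

\begin{proof}
By surjectivity, the arc with boundary $(+,-)$ and no defects equals a sum $\sum_{i=1}^m|u_i\rangle\sqcup\langle v_i|$ in $A(+-)$. Pairing both sides with $|y\rangle\sqcup\langle x|$ gives~\eqref{eq_dec}. Pairing them with the arc that carries $w$ gives~\eqref{eq_circle}.
\end{proof}

Together, the three propositions give the theorem of Im and Khovanov.

\begin{theorem}\label{thm_main}
For a regular language $L$ the following are equivalent:
\begin{enumerate}
\item $A(-)$ is a projective $\Bool$-semimodule.
\item $A(-)$ is a distributive lattice.
\item $L$ has a decomposition of the identity.
\item For some circular language $L_\circ$, the evaluation $(L,L_\circ)$ is a TQFT.
\item For some circular language $L_\circ$, the map $t_{+,-}$ is surjective.
\end{enumerate}
When they hold, the language $L_\circ$ in (4) or (5) is unique, regular and given by~\eqref{eq_circle}. For $\alpha=(L,L_\circ)$ and all sign sequences $\eps=(\eps_1,\dots,\eps_n)$ and $\eps'$, disjoint union gives isomorphisms
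\[
A(\eps)\cong A(\eps_1)\otimes\dots\otimes A(\eps_n),\qquad
\Hom_{\CCC_\alpha}(\eps,\eps')= A(\eps^*\eps')\cong A(\eps^*)\otimes A(\eps').
\]
\end{theorem}

\begin{proof}
Conditions (1)--(3) are equivalent by Proposition~\ref{prop_words}. Assume (3) and take the associated circular language. Every $t_\eps$ is invertible by Proposition~\ref{prop_inverse}, and so is every $t_{\eps,\eps'}$, because $t_{\eps\eps'}=t_{\eps,\eps'}\circ(t_\eps\otimes t_{\eps'})$. This proves (4) and, with~\eqref{eq_hom}, the displayed isomorphisms. Clearly (4) implies (5). Proposition~\ref{prop_converse} shows that (5) implies (3), and gives uniqueness.
\end{proof}

\begin{remark}
Condition~\eqref{eq_dec} is preserved by reversing all words and exchanging the roles of $u_i$ and $v_i$. So $A(-)$ can be replaced by $A(+)$ in the theorem, and the sign convention of Section~\ref{subsec_diagrams} does not affect it.
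\end{remark}

\begin{remark}
Formula~\eqref{eq_circle} is the rule described in~\cite[Section~4.4]{IK1}, where the decomposition is inserted at a point of the circle. The accompanying displayed formula in the February 2022 version has $\ai(wu_i)\ai(v_i)$ in place of $\ai(v_iwu_i)$. This is a misprint, since by~\eqref{eq_dec} that sum is just $\ai(w)$.
\end{remark}

\section{Examples}\label{sec_examples}

\begin{example}
Let $\Sigma=\{a\}$ and $L=(a^2)^*$. The quotients $L$ and $aL$ are marked by the empty word and by $a$. The resulting decomposition is $\ai(xy)=\ai(x)\ai(y)+\ai(xa)\ai(ay)$. Hence $\ac(w)=\ai(w)+\ai(awa)$ and $L_\circ=L$.
\end{example}

\begin{example}
Let $\Sigma=\{a\}$ and $L=a^na^*$. The quotients form a chain, with terms $(a^{n-j})^{-1}L=a^ja^*$ for $0\le j\le n$, and $a^j$ marks the $j$-th term. The pairs $(a^j,a^{n-j})$ form a decomposition of the identity. Every word $a^{n-j}wa^j$ lies in $L$, so $L_\circ=a^*$. (The February 2022 version of~\cite{IK1} lists $L_\circ=L$ for this language, which holds only for $n=0$.)
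\end{example}

\begin{example}
Let $\Sigma=\{a,b,c\}$, and let $L$ consist of the six two-letter words with distinct letters. The quotient $\{b,c\}$ lies in the union of the quotients $\{a,b\}$ and $\{a,c\}$. Its meet with each of them is empty, since neither $\{b\}$ nor $\{c\}$ is a quotient. Thus $A(-)$ is not distributive, and no circular language extends $L$ to a TQFT.
\end{example}

\end{document}
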